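# Exact limits to resonant electromagnetic forces between photonic crystal layers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Light can bind or repel two photonic crystal layers with a force far greater than its own radiation pressure. The resonant peaks can be made arbitrarily high. We show that their total area cannot, and we find its exact maximum.

For two periodic bodies separated by a vacuum gap $d$ and lit at normal incidence with power $P$ per cell, the attraction integrated over any frequency band is at most $2\pi P\Lambda$. Here $\Lambda$ is an explicit sum over evanescent diffraction orders which depends only on the gap, the lattice and the band. The result includes retardation and holds for every passive material and pattern. We obtain separate limits for nonmagnetic and for general bodies, and corresponding limits for evanescent repulsion. Each is approached by an explicit lossless structure with spatially dispersive response.

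For nonmagnetic bodies of cell area $A$, the largest area tends to $7\zeta(3)PA/4d^3$ at small gaps. When all frequencies up to a large cutoff $\Omega$ are admitted, the largest attractive area grows only as $4.28\,(PA/d^3)\ln(\Omega d/c)$.

## I. Introduction

### A. Resonant forces in photonic structures

Antonoyiannakis and Pendry [1] used the Maxwell stress tensor to compute the forces in a crystal of GaP spheres. Reflection alone gives a force of at most $2P/c$. They found that Mie resonances on adjacent layers split into bonding and anti-bonding pairs whose forces exceed this value, and they proposed that such forces could assemble colloidal crystals.

The same mechanism was later found in coupled waveguides [2], photonic crystal slabs [3] and asymmetric membranes [4]. In lossless systems the force can be obtained from the optical phase response [5]. For a given resonance the peak force scales as the quality factor $Q$ and the width as $1/Q$ [3,4].

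This scaling fixes the area of one peak of one structure. It does not limit the force that a mode can exert per unit energy, or the number of modes that can be crowded into a band. Could a sufficiently elaborate structure give an arbitrarily large force over a whole band?

### B. Overview of known limits

Existing bounds address different questions. References [6–8] bound the single-frequency force on an isolated particle in terms of its multipole channels. Reference [4] proves that unpatterned multilayers have no attractive resonances under external illumination. Reference [9] bounds the phase-averaged far-field pressure on a passive mirror. None of these limits the evanescent force between two patterned layers.

The closest work in method concerns near-field sum rules. Shim *et al.* [10] derived power–bandwidth limits for the local density of states. Zhang, Monticone and Miller [11] derived a material-independent limit on heat transfer, about five times above the best known design. To our knowledge no such limit, sharp or otherwise, has been given for optical binding.

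In this paper we solve the optimisation problem exactly. Several ingredients have a long history:

- Our passivity inequality is a field version of Bode's resistance integral [12].
- Counting the areas of resonances is familiar from light trapping [13].
- Charging a resonator for the larger of its electric and magnetic energies is due to Chu [14]. Thal [15] noted the extra energy required when only electric currents are available.
- Certifying an extremum by a tangent function is standard in moment problems [16].

The new step is a convexity property of the evanescent field. It shows that no arrangement of resonances or losses can do better than one suitably placed resonance in each diffraction channel.

Section II sets up the problem and proves two inequalities. Section III states the limit, proves it, constructs structures that approach it, and evaluates it in three regimes.

## II. Methodology

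### A. Theoretical framework

#### 1. Passive bodies

We set $c=\epsilon_0=\mu_0=1$ and use r.m.s. amplitudes with time dependence $e^{-i\omega\tau}$. Body 1 lies in $z\le -h$, body 2 lies in $z\ge h$, and the gap of width $d=2h$ is empty. The bodies share a two-dimensional lattice of cell area $A$. A linearly polarised plane wave arrives along $+z$, carrying power $P$ per cell. Forces, energies and the inner product $\langle\cdot,\cdot\rangle$ all refer to one cell.

The bodies are linear and time-invariant. They may be absorbing, dispersive, anisotropic, nonreciprocal or nonlocal. We distinguish two classes.

(a) **General passive bodies.** We assume only that the field energy in the gap never exceeds the total energy of an incident pulse.

(b) **Nonmagnetic passive bodies.** These respond through an electric current alone, and the net work done on that current up to any instant is non-negative. Faraday's law $\nabla\times\mathbf E=i\omega\mathbf H$ then holds everywhere. By Poynting's theorem, $\frac12\int(E^2+H^2)$ taken over all space never exceeds the pulse energy. Ordinary dielectrics and metals belong to this class.

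#### 2. The stress tensor in the gap

For each pair $\pm\mathbf g$ of nonzero reciprocal lattice vectors, put $k=|\mathbf g|$ and take the two profiles $\phi=\sqrt{2/A}\cos\mathbf g\cdot\mathbf r$ and $\phi=\sqrt{2/A}\sin\mathbf g\cdot\mathbf r$. The real vector fields

$$\mathbf e_1=\nabla\phi/k,\qquad \mathbf e_2=\hat{\mathbf z}\times\mathbf e_1,\qquad \mathbf e_3=\phi\,\hat{\mathbf z}$$

are orthonormal on the cell. Each profile carries two *channels*,

$$\begin{aligned}\text{TM:}&\quad \mathbf E=p\,\mathbf e_1+q\,\mathbf e_3,&&\mathbf H=iw\,\mathbf e_2,\\ \text{TE:}&\quad \mathbf H=p\,\mathbf e_1+q\,\mathbf e_3,&&\mathbf E=-iw\,\mathbf e_2,\end{aligned}\tag{1}$$

where $p,q,w$ depend on $z$. Together with the uniform harmonic, the channels span all periodic fields.

With $\psi=w/\omega$, the vacuum Maxwell equations read

$$\omega w=kq-p',\tag{2}$$

$$p=\psi',\qquad q=k\psi.\tag{3}$$

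Faraday's law is Eq. (2) for TM and Eq. (3) for TE. These therefore remain true inside nonmagnetic bodies.

In the gap both equations hold, so $\psi''=\kappa^2\psi$ with $\kappa^2=k^2-\omega^2$. We write

$$\psi=a_+u_++a_-u_-,\qquad u_+=\cosh\kappa z,\qquad u_-=\frac{\sinh\kappa z}{\kappa}.\tag{4}$$

Let $F(\omega)$ be the time-averaged stress $T_{zz}$ integrated over a cell of the plane $z=0$. It is the force transmitted across the gap, and it is positive for attraction. The net force on a layer of finite thickness differs from $F$ only by the radiation pressure on its outer face, which is at most $2P$.

Each channel contributes to $F$ the amount

$$\tfrac12\left(|q|^2-|p|^2-|w|^2\right)=\tfrac12\left(\kappa^2|a_+|^2-|a_-|^2\right).$$

Travelling waves, including the uniform harmonic, can thus only repel, and

$$F\le F_{\rm ev}=\frac12\sum_{k>\omega}\left(\gamma_+^2|a_+|^2-\gamma_-^2|a_-|^2\right),\qquad \gamma_+=\kappa,\quad\gamma_-=1.\tag{5}$$

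The even part of each evanescent channel is bonding and the odd part is anti-bonding. No symmetry of the bodies has been assumed.

### B. Two inequalities

#### 1. A spectral bound from passivity

Let $\mathbf v$ be a real, square-integrable vector field which does not depend on frequency. In class (a) we also require it to vanish outside the gap. Then the steady-state fields obey

$$\int_0^\infty|\langle\mathbf v,\mathbf E_\omega\rangle|^2d\omega\le2\pi P\|\mathbf v\|^2,\qquad \int_0^\infty|\langle\mathbf v,\mathbf H_\omega\rangle|^2d\omega\le2\pi P\|\mathbf v\|^2.\tag{6}$$

To prove this, send in a real pulse with spectrum $s(\omega)$ and energy $\int|s|^2d\omega/2\pi$. At time zero it produces the field

$$\mathbf E(0)=P^{-1/2}\int s(\omega)\,\mathbf E_\omega\,\frac{d\omega}{2\pi},\qquad \mathbf E_{-\omega}=\mathbf E_\omega^*.$$

Choose $s=P^{-1/2}\langle\mathbf v,\mathbf E_\omega\rangle^*$ on a bounded symmetric set $\Sigma$ where this function is bounded, and $s=0$ elsewhere. The pulse energy and the overlap $\langle\mathbf v,\mathbf E(0)\rangle$ then both equal

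$$K=\frac1{2\pi P}\int_\Sigma|\langle\mathbf v,\mathbf E_\omega\rangle|^2d\omega .$$

Passivity gives $\frac12\|\mathbf E(0)\|^2\le K$ on the support of $\mathbf v$. The Cauchy–Schwarz inequality then gives $K^2\le2K\|\mathbf v\|^2$, so $K\le2\|\mathbf v\|^2$. Positive frequencies supply half of $K$, and enlarging $\Sigma$ proves the first inequality. The proof for $\mathbf H$ is identical.

#### 2. A tangent inequality

Let a differentiable function $\lambda(\kappa)$ take its positive maximum over an interval at $\kappa_0$, which may be an endpoint. Let $f>0$ be convex and $r$ concave on the interval, with $r(\kappa_0)>0$. Suppose that

$$2\,\partial_\kappa\ln(r/f)=\partial_\kappa\ln\lambda\quad\text{at }\kappa_0.\tag{7}$$

Then throughout the interval

$$\frac{r(\kappa)}{f(\kappa)}\le\frac{r(\kappa_0)}{f(\kappa_0)}.\tag{8}$$

Indeed, $f/f(\kappa_0)-r/r(\kappa_0)$ is convex and vanishes at $\kappa_0$. Its slope there is $-\frac12\partial_\kappa\ln\lambda$. Since $\kappa_0$ maximises $\lambda$, this slope multiplied by $\kappa-\kappa_0$ is non-negative on the interval. A convex function lies above its tangent, and Eq. (8) follows.

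## III. Results and Discussion

### A. The limit

For $u=u_\pm$ and $0<\omega\le k$, define

$$G=\int_{-h}^h(u'^2+k^2u^2)\,dz=\gamma_\pm^2\,\frac{(k^2+\kappa^2)\sinh\kappa d\pm\omega^2\kappa d}{2\kappa^3},\tag{9}$$

$$D=2u(h)u'(h)=\gamma_\pm^2\,\frac{\sinh\kappa d}{\kappa}.\tag{10}$$

Integration by parts gives $G-D=\omega^2\int_{-h}^hu^2dz$.

We assign to each channel an energy $N$. For general bodies, $N=G$ in both polarisations. For nonmagnetic bodies,

$$N^{\rm TE}=G+2k\,u(h)^2,\tag{11}$$

$$N^{\rm TM}=\max_{t>0}\frac{G+t(G-D)+2u'(h)^2/m}{1+t},\qquad m=\sqrt{k^2+\omega^2/t}.\tag{12}$$

For a band $B$ with edges $0\le\omega_1<\omega_2<\infty$, put

$$\lambda_\pm=\frac{\gamma_\pm^2}{2N},\qquad \Lambda_\pm(B)=\sum_{\mathbf g\ne0}\ \sum_{\rm TE,TM}\ \sup_{\omega\in B,\ \omega<|\mathbf g|}\lambda_\pm(|\mathbf g|,\omega).\tag{13}$$

An empty supremum counts as zero. Since $N\ge G\ge D$, we have

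$$\lambda_\pm\le\frac{\kappa}{2\sinh\kappa d},\tag{14}$$

so the sum converges exponentially.

> **Main result.** For every gap, lattice and band, and for each of the two classes of bodies,
>
> $$\sup\int_B\max(F,0)\,d\omega=2\pi P\,\Lambda_+(B),\tag{15}$$
>
> $$\sup\int_B\max(-F_{\rm ev},0)\,d\omega=2\pi P\,\Lambda_-(B),\tag{16}$$
>
> where the suprema run over all pairs of bodies in the class.

To restore SI units, replace $\omega$ by $\omega/c$ in Eqs. (9)–(13). Equation (15) concerns the whole attraction across the gap. Equation (16) concerns the anti-bonding force, and leaves out the Fabry–Perot pressure of travelling waves.

Two consequences are immediate:

(i) If a tunable laser gives an attraction of at least $F_0$ over a total width $\Delta\omega$ within $B$, then $F_0\Delta\omega\le2\pi P\Lambda_+$.

(ii) A stationary source confined to $B$, with power at most $S$ per cell and per unit angular frequency, gives an attraction of at most $2\pi S\Lambda_+$. This cannot be improved, since the source may be concentrated where $F>0$.

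In the proof we take $\omega_1>0$; the case $\omega_1=0$ follows by monotone convergence. We fix a channel and a parity and drop the sign $\pm$. The evanescent frequencies of the band correspond to an interval of $\kappa$. Let $\kappa_0$ maximise $\lambda$ on its closure, and give the subscript 0 to quantities evaluated there.

By Eq. (5), the upper bounds in Eqs. (15) and (16) follow once we show that

$$\int_{B,\ \omega<k}\tfrac12\gamma^2|a|^2\,d\omega\le2\pi P\lambda_0.\tag{17}$$

We shall use one fact repeatedly: for $z\ge0$, both $u(z)$ and $u'(z)$ are power series in $\kappa$ with non-negative coefficients.

### B. Upper bound: general bodies and TE channels

For general bodies take $\mathbf v=u_0'\mathbf e_1+ku_0\mathbf e_3$ in the gap and $\mathbf v=0$ outside. Pair it with $\mathbf E$ in a TM channel and with $\mathbf H$ in a TE channel. The component of opposite parity drops out, and the overlap is $a f(\kappa)$, with

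$$f(\kappa)=\int_{-h}^h(u_0'u'+k^2u_0u)\,dz.\tag{18}$$

For a TE channel of nonmagnetic bodies, continue $u_0$ outside the gap as $u_0(\pm h)e^{-k(|z|-h)}$ and define $\mathbf v$ by the same formula everywhere. Equation (3) holds inside the bodies, and there $u_0''=k^2u_0$. The integrand of $\langle\mathbf v,\mathbf H\rangle$ inside the bodies is therefore the total derivative $(u_0'\psi)'$. The unknown internal field drops out, and the overlap is again $af(\kappa)$, now with

$$f(\kappa)=\int_{-h}^h(u_0'u'+k^2u_0u)\,dz+2k\,u_0(h)u(h).\tag{19}$$

In both cases $f$ is a power series in $\kappa$ with non-negative coefficients, and so is convex. It is a symmetric bilinear form in $u_0$ and $u$ whose diagonal value is $N$. Hence $f(\kappa_0)=\|\mathbf v\|^2=N_0$, and $2\partial_\kappa f=\partial_\kappa N$ at $\kappa_0$.

Equation (7) therefore holds with $r=\gamma$. Equation (8) gives

$$\gamma^2|a|^2\le\frac{\gamma_0^2}{N_0^2}\,|af|^2 .$$

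By Eq. (6), the frequency integral of $|af|^2$ is at most $2\pi PN_0$. This proves Eq. (17).

### C. Upper bound: TM channels of nonmagnetic bodies

Here Faraday's law involves the frequency, and we must test both fields.

#### 1. The trial field

Call the numerator in Eq. (12) $n(t)$. It is strictly concave in $t$, because $1/m=\sqrt{t/(k^2t+\omega^2)}$ is strictly concave and $u'(h)>0$. The only exception is the even field at $\kappa=0$, which has $\lambda=0$ and is never the maximiser.

The function $(1+t)\partial_tn-n$ thus decreases strictly from $+\infty$ to a negative limit. The maximising $t$ is its unique zero and depends smoothly on $\kappa$. From now on we hold $t$ and $m$ at their values for $\kappa_0$.

In the gap let $(p_0,q_0,w_0)=(u_0',ku_0,\omega_0u_0)$. For $z>h$ let

$$p_0=u_0'(h)\,e^{-m(z-h)},\qquad q_0=-\frac km\,p_0,\qquad w_0=\frac{\omega_0}{tm}\,p_0,\tag{20}$$

and extend each function to $z<-h$ with the parity it has in the gap. This field satisfies Eq. (2) everywhere. Its squared electric and magnetic norms are

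$$N_E=G_0+\frac{u_0'(h)^2}{m}\left(1+\frac{k^2}{m^2}\right),\qquad N_H=G_0-D_0+\frac{\omega_0^2\,u_0'(h)^2}{t^2m^3}.\tag{21}$$

Direct substitution gives $n=N_E+tN_H$ and $\partial_tn=N_H$. The condition $(1+t)\partial_tn=n$ therefore says that

$$N_E=N_H=N_0.\tag{22}$$

By Eqs. (21) and (22), the last term of $N_H$ is at least $D_0=2u_0(h)u_0'(h)$. Since $\omega_0^2/t\le m^2$, we obtain

$$\frac{u_0'(h)}{m}\ge2t\,u_0(h).\tag{23}$$

#### 2. Removing the field inside the bodies

For the actual field at frequency $\omega$, define

$$X=\int(p_0p+q_0q)\,dz,\qquad Y=\int w_0w\,dz,$$

with integrals over all $z$. Equations (6) and (22) give

$$\int_0^\infty\left(|X|^2+t|Y|^2\right)d\omega\le2\pi P(1+t)N_0.\tag{24}$$

Outside the gap, the function $W=tw_0/\omega_0$ obeys $p_0=-W'$ and $q_0=-kW$. By Eq. (2), the integrand of $X+(t\omega/\omega_0)Y$ there is

$$-W'p-kWq+W(kq-p')=-(Wp)'.$$

Only boundary terms survive. Since the tangential electric field $p$ is continuous,

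$$X+\frac{t\omega}{\omega_0}Y=a f(\kappa),$$

$$f(\kappa)=\int_{-h}^h\left[u_0'u'+(k^2+t\omega^2)u_0u\right]dz+\frac2m\,u_0'(h)u'(h).\tag{25}$$

The Cauchy–Schwarz inequality now gives

$$\gamma^2|a|^2\le\frac{r^2}{f^2}\left(|X|^2+t|Y|^2\right),\qquad r=\gamma\sqrt{1+t\omega^2/\omega_0^2}.\tag{26}$$

#### 3. Convexity and tangency

Insert $\omega^2=k^2-\kappa^2$ and $u'(h)=u'(0)+\kappa^2\int_0^hu\,dz$ into Eq. (25):

$$\frac f2=\int_0^h\left[u_0'u'+(1+t)k^2u_0u\right]dz+\frac{u_0'(h)u'(0)}m+\kappa^2\int_0^h\left[\frac{u_0'(h)}m-tu_0\right]u\,dz.$$

The last bracket is non-negative by Eq. (23), because $u_0$ increases on $[0,h]$. So $f$ again has non-negative Taylor coefficients and is convex.

The function $r$ has the form $\gamma\sqrt{\alpha-\beta\kappa^2}$ with $\alpha,\beta>0$ and $\beta\kappa^2<\alpha$. For $\gamma=1$ this is an arc of an ellipse. For $\gamma=\kappa$ its second derivative is $\beta\kappa(2\beta\kappa^2-3\alpha)(\alpha-\beta\kappa^2)^{-3/2}\le0$. In both cases $r$ is concave.

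It remains to check Eq. (7). Because $t$ is stationary, we may differentiate Eq. (12) at fixed $t$, using $\partial_\kappa(1/m)=\kappa/(tm^3)$. Comparing with the derivative of Eq. (25), in which $m$ is constant, we find at $\kappa_0$

$$2\partial_\kappa f=(1+t)\partial_\kappa N-2t\kappa_0\int_{-h}^hu_0^2\,dz-\frac{2\kappa_0u_0'(h)^2}{tm^3}=(1+t)\partial_\kappa N-\frac{2t\kappa_0}{\omega_0^2}N_H.$$

Now $f(\kappa_0)=(1+t)N_0$ and $N_H=N_0$. Therefore

$$2\partial_\kappa\ln f=\partial_\kappa\ln N-\frac{2t\kappa_0}{(1+t)\omega_0^2},\qquad 2\partial_\kappa\ln r=\partial_\kappa\ln\gamma^2-\frac{2t\kappa_0}{(1+t)\omega_0^2}.$$

Subtraction gives Eq. (7). Equation (8) then yields $r^2/f^2\le\gamma_0^2/[(1+t)N_0^2]$. With Eqs. (24) and (26) this proves Eq. (17), and completes the upper bounds.

### D. Structures that approach the limit

Select finitely many channels, labelled by $\nu$. For each, choose a frequency $\omega_\nu<k_\nu$ in the interior of $B$. We construct a pair of passive bodies whose force spectrum has area arbitrarily close to $2\pi P\sum_\nu\lambda(k_\nu,\omega_\nu)$, or larger. Since such sums approach $\Lambda$, this proves equality in Eqs. (15) and (16).

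#### 1. One resonance in each channel

For nonmagnetic bodies take the trial field of Sec. III C (TM), or the field with $\psi$ equal to the extended $u_0$ of Sec. III B (TE), evaluated at $\omega_\nu$. Each obeys Faraday's law. It is therefore the decaying field generated by the current $\nabla\times\mathbf H+i\omega_\nu\mathbf E$.

This current vanishes in the gap and includes sheets at $z=\pm h$. Up to a constant phase it is real. Split it into the parts $\mathbf j_1$ and $\mathbf j_2$ that lie in the two bodies.

For general bodies keep only the field in the gap. Place ideal magnetic walls, acting on the nonuniform harmonics, just behind $z=\pm h$. Then $\mathbf j_1$ and $\mathbf j_2$ are simply the sheets that terminate the tangential magnetic field.

In every case the larger of the two squared norms $N_E,N_H$ equals $N$. For nonmagnetic TM fields this is Eq. (22). For nonmagnetic TE fields $N_H=N>N_E$, because $\omega_\nu<k_\nu$. For general bodies the two norms are $G$ and $G-D$.

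Let body $b=1,2$ carry the current $I_b\mathbf j_b$, governed by

$$\langle\mathbf j_b,\mathbf E\rangle=\left(-i\omega L+\frac{i}{\omega C}\right)I_b,\qquad L\ge0,\quad 1/C\ge0.\tag{27}$$

This response is causal and passive, since the work done on it is the energy of an inductor and a capacitor. Each body is the sum of such responses over the selected channels. Different channels are orthogonal and do not interact.

The combinations $I_\nu=(I_1+I_2)/\sqrt2$ and $\tilde I_\nu=(I_1-I_2)/\sqrt2$ decouple by mirror symmetry. Call their total impedances, including the reaction of the field, $Z_\nu$ and $\tilde Z_\nu$. Both are purely reactive for $\omega<k_\nu$.

By the complex Poynting theorem, $Z_\nu$ vanishes when the total electric and magnetic energies balance. We arrange this at $\omega_\nu$ with an inductor alone if $N_E>N_H$, and with a capacitor alone if $N_H>N_E$. If the norms are equal, neither is needed. The trial field is then a bound mode of mean energy

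$$U=\tfrac12(N_E+N_H)+\tfrac12|N_E-N_H|=N.$$

By Eq. (5) it exerts a force of the required sign and of magnitude $\gamma^2/2=\lambda U$.

We may assume that at $\omega_\nu$ all the impedances other than $Z_\nu$ are finite and nonzero. First, $Z_\nu-\tilde Z_\nu$ is twice the mutual impedance of $\mathbf j_1$ and $\mathbf j_2$. This is nonzero because each current launches a nonzero evanescent wave across the gap. Second, coincidences between different channels can be removed by adding a small inductance to each circuit in turn. The inductance shifts that circuit's resonance monotonically and changes its force per unit energy continuously. The impedances are piecewise analytic, so only countably many values of the inductance must be avoided.

#### 2. Coupling to the plane wave

Give body 1 an ideal mirror at $z=-h$ that acts only on the uniform harmonic. To every pattern $\mathbf j_1$ add the weak uniform sheet

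$$\eta\,A^{-1/2}\,\hat{\mathbf x}\,\delta(z+h+\ell),\qquad 0<\ell<\pi/\omega_2,$$

where $\hat{\mathbf x}$ is the incident polarisation. Equation (27) remains passive.

Seen from this sheet, the incident wave and the mirror form a generator. Its internal impedance $Z_g$ and open-circuit voltage $V_g$ are

$$Z_g=\tfrac12\left(1-e^{2i\omega\ell}\right),\qquad R_g={\rm Re}\,Z_g=\sin^2\omega\ell>0,\qquad |V_g|^2=4R_gP.$$

The exact equations for the currents are

$$Z_\nu I_\nu=\tilde Z_\nu\tilde I_\nu=\frac{\eta V}{\sqrt2},\qquad V=\frac{V_g}{1+\frac12\eta^2Z_g\sum_\nu\left(Z_\nu^{-1}+\tilde Z_\nu^{-1}\right)}.\tag{28}$$

Write $Z_\nu=-i\mathcal X_\nu$. Foster's reactance theorem [17] states that the mean energy of a lossless, non-radiating one-port is $U=\frac12\mathcal X_\nu'|I_\nu|^2$, where the prime denotes $d/d\omega$.

Set $\omega=\omega_\nu+\eta^2y$ and let $\eta\to0$. Equation (28) gives

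$$\eta^2|I_\nu|^2\to\frac{2R_gP}{\left(\mathcal X_\nu'y-\frac12{\rm Im}\,Z_g\right)^2+\frac14R_g^2},\tag{29}$$

while all other currents are $O(\eta)$. The integral of the right-hand side over $y$ is $4\pi P/\mathcal X_\nu'$. The stored energy therefore has area $2\pi P$ across this peak, and the force has area $2\pi P\lambda$.

The peaks are disjoint for small $\eta$. Applying Fatou's lemma to each and adding gives the required lower bound. **This completes the proof of Eqs. (15) and (16).**

The peak heights in Eq. (29) diverge as $\eta^{-2}$. No material-independent limit can therefore exist at a single frequency.

### E. Narrow gaps, wide gaps and wide bands

#### 1. Narrow gaps

Let $d\to0$ with the lattice and band fixed. At fixed $kd$ we have $\omega/k\to0$, and $N^{\rm TM}$ tends to $G+2u'(h)^2/k$. This value is an upper bound for Eq. (12), and the choice $t=\omega/k$ approaches it. For nonmagnetic bodies we obtain

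$$\lambda_\pm^{\rm TM}\simeq\frac{k}{2(e^{kd}\mp1)},\qquad \lambda_\pm^{\rm TE}\simeq\frac{k}{2(e^{kd}\pm1)}.\tag{30}$$

For either sign the two add to $k/(2\sinh kd)$. The lattice sum becomes a Riemann integral, with Eq. (14) supplying a dominating function. Hence

$$\Lambda_\pm\simeq A\int_0^\infty\frac{k\,dk}{2\pi}\,\frac{k}{2\sinh kd}=\frac{7\zeta(3)A}{8\pi d^3}.\tag{31}$$

For general bodies each polarisation contributes $k/(2\sinh kd)$. Magnetic response therefore doubles the narrow-gap limit.

#### 2. Wide gaps

Put $x=\kappa d$. The numerator of the fraction in Eq. (9) equals $k^2(\sinh x\pm x)+\kappa^2(\sinh x\mp x)$. Dropping the second, non-negative term gives

$$\lambda_\pm\le\frac{1}{k^2d^3}\,\frac{x^3}{\sinh x\pm x}\le\frac{M_\pm}{k^2d^3},\tag{32}$$

where

$$M_+=\max_{x>0}\frac{x^3}{\sinh x+x}\simeq2.14,\qquad M_-=6.$$

The first maximum lies at $x\simeq3.44$ and the second at $x=0$.

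At fixed $x$, the dropped term and the extra terms in Eqs. (11) and (12) are relative corrections of order at most $1/kd$. So Eq. (32) is asymptotically an equality at the maximising $x$, in both classes. Channels with $k>\omega_2$ are exponentially small as $d\to\infty$, and

$$d^3\Lambda_\pm\to2M_\pm\sum_{\omega_1<|\mathbf g|\le\omega_2}\frac1{|\mathbf g|^2}.\tag{33}$$

If the band lies below the first diffraction threshold, the best possible binding decays exponentially with distance. If the band contains a threshold, it decays only as $d^{-3}$. The optimum then uses a nearly grazing order with decay length about $0.29\,d$.

#### 3. Wide bands

Now fix $d$ and the lattice, and take $B=(0,\Omega]$ with $\Omega\to\infty$. A channel with large $k\le\Omega$ contributes $M_\pm/k^2d^3+O(k^{-3})$, and the errors are summable over the lattice. A channel with $k>\Omega$ has $\kappa\ge k-\Omega$, so by Eq. (32) all such channels together contribute a bounded amount.

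Using $\sum_{0<|\mathbf g|\le\Omega}|\mathbf g|^{-2}=(A/2\pi)\ln\Omega+O(1)$, we find in both classes

$$\Lambda_\pm=\frac{M_\pm A}{\pi d^3}\ln(\Omega d)+O(1).\tag{34}$$

The incident power in a flat spectrum grows in proportion to $\Omega$, but the attraction it can produce grows only logarithmically.

### F. Ordinary materials

The upper bounds apply directly to dielectric and metallic crystals, including the GaP layers in air of Ref. [1]. For their 900 nm period and 365 nm radius, the gap is 170 nm. Equation (31) then suggests a largest area of about 70 eV for $Fc/P$ plotted against photon energy. This is only an estimate, since $\omega d/c\approx0.5$ at their lowest resonance; the rigorous limit is Eq. (13).

The bodies of Sec. III D are idealised: they are lossless and their response is nonlocal. In the quasi-static regime, however, familiar local systems already have the limiting force per unit energy. For a bound mode this ratio is $|\partial\ln\omega/\partial d|$ [2].

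(a) Two lossless Drude half-spaces have surface plasmons at $\omega^2=\frac12\omega_p^2(1\mp e^{-kd})$. Differentiation gives exactly the TM values in Eq. (30). These channels make up $4/7$ of the narrow-gap limit on attraction.

(b) Two thin dielectric sheets of large surface polarisability $\chi$ have TE modes at $\chi\omega^2=2k/(1\pm e^{-kd})$. Differentiation gives exactly the TE values in Eq. (30).

Thus the channel limits in Eq. (30) cannot be lowered by restricting attention to local materials. We have not shown that a single structure made of local materials can saturate all channels at once. That question remains open, as do the corresponding limits for oblique incidence and for shear forces.

## IV. Conclusion

We have determined the largest frequency-integrated attraction, and the largest anti-bonding repulsion, that normally incident light can produce between two passive periodic bodies. The limits, Eqs. (15) and (16), hold at every separation and bandwidth and contain no material parameter. They supply for resonant forces the ceiling that $2P/c$ supplies for reflection.

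The proof also identifies the best use of a band. Each evanescent channel should carry one resonance, placed where its force per unit stored energy is greatest and coupled only to the incident beam. Further resonances in the same channel cannot increase the area.
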